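\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{An elementary nonexistence proof for Hadamard difference sets\\
in groups of order $4p^2$ with $p\equiv 3\pmod 4$, $p\ge 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge 7$ be a prime congruent to $3$ modulo $4$. Schmidt recently completed the proof that groups of order $4p^2$ have no Hadamard difference sets, by excluding the one Frobenius group left open by McFarland, Iiams and Liebler. We give a short proof which treats this group and all the others at once. It needs no characters, no algebraic number theory and no earlier results on difference sets.
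\end{abstract}

\section{Introduction}

A $(v,k,\lambda)$ \emph{difference set} is a set $D$ of $k$ elements in a group $G$ of order $v$ such that the quotients $d_1d_2^{-1}$ with $d_1,d_2\in D$ cover each element of $G\setminus\{1\}$ exactly $\lambda$ times. One speaks of a \emph{Hadamard difference set} when $(v,k,\lambda)=(4u^2,2u^2-u,u^2-u)$; see \cite{BJL} for background. In this note $u$ is a prime $p$.

Examples exist for $p=3$ \cite{Kib} and $p=5$ \cite{Smi}. For $p\equiv3\pmod 4$, $p\ge7$, there are twelve groups of order $4p^2$, and eleven of them were ruled out by McFarland \cite{McF}, Iiams \cite{Iia} and Liebler \cite{Lie}. The twelfth, in Iiams' notation
\[
G_{13}=\langle x,y,z\mid x^p=y^p=z^4=1,\ xy=yx,\ zxz^{-1}=y,\ zyz^{-1}=x^{-1}\rangle ,
\]
was recently ruled out by Schmidt \cite{Sch}. We give a direct proof of the combined result \cite[Corollary 1.2]{Sch}.

\begin{theorem}\label{thm:main}
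If $p\ge7$ is a prime congruent to $3$ modulo $4$ and $G$ is any group of order $4p^2$, then there is no $(4p^2,2p^2-p,p^2-p)$ difference set in $G$.
\end{theorem}

The main theorem of \cite{Sch} is the special case $G=G_{13}$.

\begin{corollary}[{\cite[Theorem 1.1]{Sch}}]\label{cor:G13}
For the same primes $p$, there is no $(4p^2,2p^2-p,p^2-p)$ difference set in $G_{13}$.
\end{corollary}

Schmidt splits $D\subseteq G_{13}$ into four blocks along the cosets of the Sylow $p$-subgroup and studies their character values in $\Z[\zeta_p]$. He shows that these values are not all divisible by $p$, using Ma's lemma, a fact on totally nonnegative algebraic integers and Iiams' determination of the block sizes. A case analysis of their $(1-\zeta_p)$-adic valuations then yields an unsolvable quadratic system over $\F_p$.

We keep three of his ideas: the restriction to a subgroup of index $2$, the four blocks (for which he refers to Leung, Ma and Wong \cite{LMW}), and the passage to sums and differences, which appears over $\F_p$ in \cite[Lemma 3.1]{Sch}. We form the sums and differences at the start, over $\Z$. What remains is a statement about two integer sequences of period $p$, Lemma \ref{lem:pair}, and we prove it by taking finite differences and expanding one sum of squares. The role of sums of two squares here is familiar from the work of Eliahou, Kervaire and Saffari \cite{EKS} and of Arasu and Xiang \cite{AX} on complementary sequences. Finally, as in Turyn's method \cite{Tur}, we compare the resulting congruences with the size of the coefficients. With coefficients $\pm1$ in place of $0$ and $1$, this immediately gives $p^3\le 4p^2$, and the block sizes are never needed.

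\section{Preliminaries}\label{sec:prelim}

We work in integral group rings, where a set of group elements also stands for its sum. The map $A\mapsto A^{(-1)}$ is the linear extension of $g\mapsto g^{-1}$, and congruences are read coefficientwise. Note that the coefficient of $1$ in $AA^{(-1)}$ is the sum of the squares of the coefficients of $A$.

\begin{lemma}\label{lem:group}
For an odd prime $p$, every group $N$ of order $2p^2$ has a normal subgroup of order $p$.
\end{lemma}
\begin{proof}
We have $N=P\langle w\rangle$, where $P$ is an abelian normal subgroup of order $p^2$ and $w$ is an involution. If $w$ inverts every element of $P$, then any subgroup of order $p$ is normal. Otherwise $h=g\cdot wgw\neq1$ for some $g\in P$. This element of $P$ commutes with $w$, so the subgroup of order $p$ of $\langle h\rangle$ is central in $N$.
\end{proof}

Let $p$ and $G$ be as in Theorem \ref{thm:main}, and suppose that $D$ is a $(4p^2,2p^2-p,p^2-p)$ difference set in $G$, so that $DD^{(-1)}=p^2+(p^2-p)G$. All coefficients of $T=G-2D$ are $\pm1$, and
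\[
TT^{(-1)}=4p^2G-4(2p^2-p)G+4DD^{(-1)}=4p^2 .
\]
Since $p>4$, the Sylow $p$-subgroup of $G$ is normal, and together with any involution it generates a subgroup $N$ of order $2p^2$. Choose $t\in G\setminus N$ and write $T=X+Yt$ with $X,Y\in\Z[N]$. The two mixed terms of $TT^{(-1)}$ are supported outside $N$, so
\begin{equation}\label{eq:XY}
XX^{(-1)}+YY^{(-1)}=4p^2\quad\text{in }\Z[N].
\end{equation}

Let $L$ be a normal subgroup of $N$ of order $p$, as provided by Lemma \ref{lem:group}. The group $N/L$ has order $2p$. Hence $N/L=C\cup wC$, where $C$ is cyclic of order $p$ and $w$ is an involution which either centralises or inverts $C$. Write the images of $X$ and $Y$ in $\Z[N/L]$ as
\begin{equation}\label{eq:blocks}
S_0+wS_1\quad\text{and}\quad S_2+wS_3,\qquad S_j\in\Z[C].
\end{equation}
Each of the $p$ coefficients of each $S_j$ is a sum of $p$ terms $\pm1$, and is therefore \emph{an odd integer in $[-p,p]$}.

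\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We substitute \eqref{eq:blocks} into the image of \eqref{eq:XY}. Each $S_jS_j^{(-1)}$ is invariant under inversion and hence commutes with $w$. The terms supported on $C$ thus give
\begin{equation}\label{eq:four}
\sum_{j=0}^3S_jS_j^{(-1)}=4p^2 .
\end{equation}
The terms supported on $wC$ give $Ew+wE^{(-1)}=0$, where $E=S_0S_1^{(-1)}+S_2S_3^{(-1)}$. This means $E+E^{(-1)}=0$ if $w$ centralises $C$, and $2E=0$ if $w$ inverts $C$. So $E+E^{(-1)}=0$ in either case. Adding this to \eqref{eq:four}, or subtracting it, we get
\begin{equation}\label{eq:two}
(S_0+\varepsilon S_1)(S_0+\varepsilon S_1)^{(-1)}+(S_2+\varepsilon S_3)(S_2+\varepsilon S_3)^{(-1)}=4p^2\qquad(\varepsilon=\pm1).
\end{equation}

Fix a generator $g$ of $C$. Call $A\in\Z[C]$ \emph{constant modulo $p$} if its $p$ coefficients are congruent to each other modulo $p$, or equivalently if $(1-g)A\equiv0\pmod p$.

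\begin{lemma}\label{lem:pair}
Let $C=\langle g\rangle$ have prime order $p\equiv3\pmod4$. If $A,B\in\Z[C]$ satisfy
\[
AA^{(-1)}+BB^{(-1)}\equiv0\pmod{p^2},
\]
then both $A$ and $B$ are constant modulo $p$.
\end{lemma}
\begin{proof}
Suppose not. Since $(1-g)^p\equiv1-g^p=0\pmod p$, there is a largest $m\ge1$ for which
\[
U=(1-g)^mA=\sum_{i=0}^{p-1}u_ig^i\qquad\text{and}\qquad V=(1-g)^mB=\sum_{i=0}^{p-1}v_ig^i
\]
are not both $0$ modulo $p$. By the maximality of $m$, both $U$ and $V$ are constant modulo $p$. In particular, $p$ does not divide both $u_0$ and $v_0$. As $m\ge1$, we have $\sum_i u_i=\sum_i v_i=0$, and therefore
\[
\sum_{i=0}^{p-1}\bigl((u_i-u_0)^2+(v_i-v_0)^2\bigr)=\sum_{i=0}^{p-1}(u_i^2+v_i^2)+p\,(u_0^2+v_0^2).
\]
Every square on the left is divisible by $p^2$. So is $\sum_i(u_i^2+v_i^2)$, because it is the coefficient of $1$ in
\[
UU^{(-1)}+VV^{(-1)}=(1-g)^m(1-g^{-1})^m\bigl(AA^{(-1)}+BB^{(-1)}\bigr).
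\]
Hence $p$ divides $u_0^2+v_0^2$. As $-1$ is not a square modulo $p$, it follows that $p$ divides both $u_0$ and $v_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:two} and Lemma \ref{lem:pair}, the four elements $S_0\pm S_1$ and $S_2\pm S_3$ are constant modulo $p$. Since $p$ is odd, so is every $S_j$. The coefficients of $S_j$ are odd, so they are even congruent to each other modulo $2p$.

If every $S_j$ were an integer multiple of $C$, the left side of \eqref{eq:four} would be one too, whereas the right side is not. So some $S_j$ has two different coefficients. They lie in $[-p,p]$ and are congruent modulo $2p$, so they are $p$ and $-p$. It follows that all $p$ coefficients of this $S_j$ are $\pm p$. By \eqref{eq:four}, the squares of the coefficients of $S_0,\dots,S_3$ add up to $4p^2$. Thus $p\cdot p^2\le4p^2$, which is false for $p\ge7$.
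\end{proof}

\section{Remarks}

\begin{remark}
The group $G$ plays no part after \eqref{eq:XY}. So for primes $p\equiv3\pmod4$, $p\ge7$, we have shown that \emph{in no group $N$ of order $2p^2$ does \eqref{eq:XY} have a solution $X,Y$ with all coefficients $\pm1$.} For the generalised dihedral group of $C_p^2$, the corresponding statement on subsets is \cite[Remark 4.1]{Sch}. For cyclic $N$, the solutions are the periodic complementary pairs studied in \cite{AX}.
\end{remark}

\begin{remark}
Lemma \ref{lem:pair} is a group ring form of the fact that, for $p\equiv 3\pmod 4$ and $\alpha,\beta\in\Z[\zeta_p]$, the number $|\alpha|^2+|\beta|^2$ is divisible by $p^2$ only if $p$ divides $\alpha$ and $\beta$. This fact also follows from the reduction modulo $1-\zeta_p$ used in \cite[Section 3]{Sch}, and we do not claim it as new. The point of the proof above is that it stays within the rational integers.
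\end{remark}

\begin{remark}
According to \cite[Remark 4.2]{Sch}, an extended version of that paper reproves the required results of McFarland, Iiams and Liebler by means of the block decomposition, and so also gives a self-contained proof of Theorem \ref{thm:main}. We have not seen that version, and our comparisons refer to \cite{Sch}.
\end{remark}

\begin{remark}
Neither hypothesis on $p$ can be removed from the argument. For $p=3$ the final inequality $p^3\le4p^2$ is true, and the configuration leading to it occurs. Indeed, for the difference set in \cite[Remark 4.3]{Sch}, with $L=\langle x\rangle$, $w=z^2L$ and $t=z$, the coefficients of $S_0$ are $-3,-3,3$ and $S_1=S_2=S_3=C$. For $p\equiv1\pmod4$ it is Lemma \ref{lem:pair} that fails: take $A=1$ and $B=r$, where $r$ is an integer with $r^2\equiv-1\pmod{p^2}$.
\end{remark}

\section*{Declaration on the use of generative AI}
This note, including its proof, was produced by the AI model Claude (Anthropic), starting from \cite{Sch}.

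\end{document}
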